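\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\calE}{\mathcal E}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Alt}{\mathfrak A}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbar}[1]{\overline{#1}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\renewcommand{\arraystretch}{1.3}

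\begin{document}
\title{A short proof of Zywina's classification of the mod $\ell$ images of non-CM elliptic curves over $\QQ$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zywina classified the known images of the mod $\ell$ Galois representations of non-CM elliptic curves over $\QQ$. His proof treats the groups one at a time and depends on computer calculations. We give a short proof that can be checked by hand. The main point is that the character of a rational isogeny, taken in a family, is determined by its ramification and its value at a cusp. This gives the modular curves of the Borel type subgroups together with their distinguished quadratic twists.
\end{abstract}

\maketitle

\section{Possible images}

Let $E/\QQ$ be an elliptic curve without complex multiplication, and let $j_E$, $c_4$, $c_6$ and $\Delta$ be the usual invariants of a Weierstrass model. Fix a prime $\ell$, and let $\Gamma\subseteq\GL_2(\FF_\ell)$ be the image of the representation $\rho_{E,\ell}$ of $\Gal_\QQ=\Gal(\Qbar/\QQ)$ on $E[\ell]$.

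The main result of \cite{Z} lists the known possibilities for $\Gamma$ and says when each occurs. It is stated there one prime at a time, in Theorems 1.1, 1.2, 1.4--1.6, 1.8, 1.10 and 1.11 and Proposition~1.13. We shall prove all of these statements, in the form of Theorems \ref{T:two}--\ref{T:large} below; \S\ref{SS:dict} translates between the two formulations. The separate propositions of \cite{Z} on CM curves are not treated here.

\medskip
\noindent\textit{Notation.}
We write $G\sim G'$ if $G$ is conjugate to $G'$, and $G\preceq G'$ if $G$ is conjugate to a subgroup of $G'$. The image of $G$ in $\PGL_2(\FF_\ell)$ is $\bbar G$. We write $x\doteq y$ if $x/y$ is a square. Let $\omega=\det\rho_{E,\ell}$ be the cyclotomic character and let $\eps_d$ be the quadratic character attached to $\sqrt d$. For odd $\ell$, we have $\omega^{(\ell-1)/2}=\eps_{\ell^*}$ with $\ell^*=(-1)^{(\ell-1)/2}\ell$.

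Let $\ell$ be odd. Denote by $B$ the upper triangular group, by $C_s$ the diagonal group, and by $C_{ns}$ a non-split Cartan subgroup. For $m\mid\ell-1$ and $a\in\ZZ/m\ZZ$, define
\[
B(m,a)=\big\{\mat x*0y\in B:\ x/(xy)^a \text{ is an $m$-th power}\big\},\qquad C(m,a)=B(m,a)\cap C_s.
\]
Note that $C(m,a)\sim C(m,1-a)$. Let $N_s$ and $N_{ns}$ be the normalizers of $C_s$ and $C_{ns}$. For either normalizer $N$ of a Cartan subgroup $C$, let $N'$ be the index $2$ subgroup formed by the elements of $C$ with square determinant and the elements of $N-C$ with non-square determinant. Let $S$ be the inverse image of a subgroup $\Sym_4\subseteq\PGL_2(\FF_\ell)$; it is unique up to conjugacy.

\subsection{\underline{$\ell=2$}}

\begin{thm}\label{T:two}
For $\ell=2$, the order of $\Gamma$ divides $1$, $2$ or $3$ if and only if, for some $t\in\QQ$, the invariant $j_E$ equals
\[
256\frac{(t^2+t+1)^3}{t^2(t+1)^2},\qquad 256\frac{(t+1)^3}{t}\qquad\text{or}\qquad t^2+1728,\qquad\text{respectively.}
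\]
\end{thm}

\subsection{\underline{$\ell=3,5,7,13$: reducible images}}

The polynomials of Table~1 satisfy $AP^3-DQ^2=1728h$. Put $J(h)=AP^3/h$. This is the classical map from $X_0(\ell)$ to the $j$-line, so the Galois stable lines in $E[\ell]$ correspond to the rational solutions of $J(h)=j_E$.

\begin{center}\small
$\begin{array}{c|c|c|c|c}
\ell&A&P&D&Q\\\hline
3&h+27&h+3&1&h^2+18h-27\\
5&1&h^2+10h+5&h^2+22h+125&h^2+4h-1\\
7&h^2+13h+49&h^2+5h+1&1&h^4+14h^3+63h^2+70h-7\\
13&h^2+5h+13&h^4+7h^3+20h^2&h^2+6h+13&h^6+10h^5+46h^4+108h^3\\[-4pt]
&&{}+19h+1&&{}+122h^2+38h-1
\end{array}$

\smallskip\textsc{Table 1.}
\end{center}

For $(\ell,m)$ in Table~2, let $R=h^2+bh+n$ be the polynomial $D$ if $m=2$ and the polynomial $A$ if $m=3$. Define
\[
f_{m,0}=F,\qquad f_{m,1}=n/F,\qquad f_{3,2}=-b-n/F.
\]

\begin{center}\small
$\begin{array}{c|c|c|c|c}
(\ell,m)&(5,2)&(13,2)&(7,3)&(13,3)\\\hline
F(t)&t-1/t-11&t-1/t-3&(t^3-8t^2+5t+1)/(t^2-t)&(t^3-4t^2+t+1)/(t^2-t)
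\end{array}$

\smallskip\textsc{Table 2.}
\end{center}

\begin{thm}\label{T:borel}
Let $\ell\in\{3,5,7,13\}$ and suppose that $j_E=J(h)$ with $h\in\QQ$. Choose a basis of $E[\ell]$ whose first vector spans the line attached to $h$.
\begin{enumerate}
\item Let $B(m,a)$ be the smallest group of this form containing $\Gamma$. Either $\Gamma=B(m,a)$, or $\ell\le5$ and $\Gamma\sim C(m,a)$. If $\ell=13$, then $m\le4$.
\item For $(\ell,m)$ in Table~2, we have $\Gamma\subseteq B(m,a)$ if and only if $h=f_{m,a}(t)$ for some $t\in\QQ$.
\item For $\ell\in\{3,7\}$, we have $\Gamma\subseteq B(2,a)$ if and only if $-c_6Q(h)\doteq(-\ell)^a$.
\item Let $\ell\in\{5,13\}$ and $h=f_{2,a}(t)$ with $a\in\{0,1\}$ and $t\in\QQ$. Then $\Gamma\subseteq B(4,a+2k)$ if and only if $(-1)^{a+1}c_6(t^2+1)Q(h)\doteq\ell^k$.
\end{enumerate}
\end{thm}

Since $B(6,a)=B(2,a)\cap B(3,a)$, the last three parts determine the pair $(m,a)$ in (i).

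\subsection{\underline{$\ell=3,5,7$: images of order prime to $\ell$}}

Let $H\subseteq\GL_2(\FF_7)$ be the group of order $18$ generated by $\mat2004$ and $\mat0210$. Let $E_7$ be the curve $y^2=x^3-5^37^3x-2\cdot5^47^2\cdot53$.

\begin{center}\small
$\begin{array}{c|c|l}
\ell&G&J_G(t)\\\hline
3&C_s&J\big(27/((t+1)^3-1)\big)\\
&N_s&27(t+1)^3(t-3)^3/t^3\\
&N_{ns}&t^3\\\hline
5&C(2,1)&J\big(125/(t^5-t^{-5}-11)\big)\\
&C_s&J\big(125/(t^5+5t^4+15t^3+25t^2+25t)\big)\\
&N_s&(t+5)^3(t^2-5)^3(t^2+5t+10)^3/(t^2+5t+5)^5\\
&N_s'&J_{N_s}\big(-5+5t/(t^2+5t+5)\big)\\
&N_{ns}&5^3(t+1)(2t+1)^3(2t^2-3t+3)^3/(t^2+t-1)^5\\
&S&t^3(t^2+5t+40)\\\hline
7&N_s&t(t+1)^3(t^2-5t+1)^3(t^2-5t+8)^3(t^4-5t^3+8t^2-7t+7)^3/(t^3-4t^2+3t+1)^7\\
&N_s'&3^3\cdot5\cdot7^5/2^7\\
&N_{ns}&64t^3(t^2+7)^3(t^2-7t+14)^3(5t^2-14t-7)^3/(t^3-7t^2+7t+7)^7
\end{array}$

\smallskip\textsc{Table 3.}
\end{center}

\begin{thm}\label{T:cartan}
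Let $\ell\in\{3,5,7\}$.
\begin{enumerate}
\item If $\Gamma\ne\GL_2(\FF_\ell)$ is irreducible, then it is conjugate to a group of Table~3, or $\ell=7$ and $\Gamma\sim H$.
\item For $G$ in Table~3, we have $\Gamma\preceq G$ if and only if $j_E=J_G(t)$ for some $t\in\QQ$.
\item For $\ell=7$, we have $\Gamma\sim H$ if and only if $E$ is isomorphic to $E_7$ or to its twist by $-7$.
\end{enumerate}
\end{thm}

\subsection{\underline{$\ell\ge11$}}

\begin{center}\small
$\begin{array}{c|cc|cc|cc}
\ell&11&11&17&17&37&37\\\hline
j&-11^2&-11\cdot131^3&-17\cdot373^3/2^{17}&-17^2\cdot101^3/2&-7\cdot11^3&-7\cdot137^3\cdot2083^3\\
(m,a)&(5,2)&(5,4)&(4,2)&(4,3)&(3,0)&(3,1)
\end{array}$

\smallskip\textsc{Table 4.}
\end{center}

The first two $j$-invariants of Table~4 belong to the curves
\[
E_{11,2}:\ y^2+xy+y=x^3+x^2-305x+7888,\qquad E_{11,4}:\ y^2+xy=x^3+x^2-3632x+82757,
\]
which have discriminants $-11^{10}$ and $-11^8$. On the affine curve $Y:\ y^2+y=x^3-x^2-7x+10$, define the function $J_Y=(g_1g_2g_3g_4)^3/(g_5^2g_6^{11})$, where
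\begin{align*}
g_1&=x^2+3x-6,&g_2&=11(x^2-5)y+2x^4+23x^3-72x^2-28x+127,\\
g_3&=6y+11x-19,&g_4&=22(x-2)y+5x^3+17x^2-112x+120,\\
g_5&=11y+2x^2+17x-34,&g_6&=(x-4)y-5x+9.
\end{align*}

\begin{thm}\label{T:large}
\begin{enumerate}
\item Let $\ell=11$ or $\ell\ge17$. The group $\Gamma$ is reducible if and only if $(\ell,j_E)$ occurs in Table~4. In that case $\Gamma\sim B(m,a)$, with the following exceptions for $\ell=11$: the curve $E_{11,a}$ has $\Gamma\sim B(10,a)$, and its twist by $-11$ has $\Gamma\sim B(10,a+5)$.
\item Let $\ell=11$ or $\ell\ge17$, and let $\Gamma\neq\GL_2(\FF_\ell)$ be irreducible. Either $\Gamma\sim N_{ns}$, or else $\ell\ge17$, $\ell\equiv2\pmod3$ and $\Gamma$ is conjugate to the index $3$ subgroup of $N_{ns}$, unique up to conjugacy, that contains the cubes of $C_{ns}$.
\item For $\ell=11$, we have $\Gamma\sim N_{ns}$ if and only if $j_E\in J_Y(Y(\QQ))$.
\item For $\ell=13$, we have $\Gamma\sim S$ if $j_E$ is one of
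\[
\frac{2^4\cdot5\cdot13^4\cdot17^3}{3^{13}},\qquad-\frac{2^{12}\cdot5^3\cdot11\cdot13^4}{3^{13}},\qquad\frac{2^{18}\cdot3^3\cdot13^4\cdot127^3\cdot139^3\cdot157^3\cdot283^3\cdot929}{5^{13}\cdot61^{13}}.
\]
\end{enumerate}
\end{thm}

\subsection{Zywina's labels}\label{SS:dict}

Up to conjugacy, the groups of \cite{Z} are as follows, in his order. His four groups for $\ell=17$ and $37$ are the last four of Table~4.
\begin{center}\small
$\begin{array}{c|l|l}
\ell&G_i&H_{i,j}\\\hline
3&C_s,\ N_s,\ B,\ N_{ns}&C(2,0);\ B(2,0),B(2,1)\\
5&C(2,1),\ C_s,\ N_s',\ N_s,\ B(2,1),\ B(2,0),\ N_{ns},\ B,\ S&C(4,1),C(4,3);\ B(4,1),B(4,3);\\[-4pt]
&&B(4,0),B(4,2)\\
7&N_s',\ N_s,\ B(3,0),\ B(3,1),\ B(3,2),\ N_{ns},\ B&H;\ B(6,0),B(6,3);\ B(6,1),B(6,4);\\[-4pt]
&&B(6,5),B(6,2);\ B(2,1),B(2,0)\\
11&B(5,2),\ B(5,4),\ N_{ns}&B(10,2),B(10,7);\ B(10,4),B(10,9)\\
13&B(3,1),\ B(3,0),\ B(3,2),\ B(2,1),\ B(2,0),\ B,\ S&B(4,1),B(4,3);\ B(4,0),B(4,2)
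\end{array}$
\end{center}
His functions $J_i$ are our $J$, $J\circ f_{m,a}$ and $J_G$, up to a change of parameter. He specifies a twist by a Weierstrass equation and we specify it by the square class of $c_6$. The two are equivalent, because twisting by $d$ multiplies $c_6$ by $d^3$.

\subsection{Quoted results}

Besides the standard facts recalled in \S\S\ref{S:groups}--\ref{S:modular}, we use the following.
\begin{itemize}
\item[(Q1)] For $\ell\in\{3,5,7,13\}$, the map from $X_0(\ell)\cong\PP^1_\QQ$ to the $j$-line is $J$ (Klein and Fricke; see \cite{Maier}).
\item[(Q2)] For $\ell=11$ or $\ell\ge17$, the non-CM curve $E$ has a rational $\ell$-isogeny exactly when $(\ell,j_E)$ is in Table~4 \cite{Mazur}.
\item[(Q3)] We have $\Gamma\not\preceq N_s$ for $\ell=11$ or $\ell\ge17$ \cite{BPR}, $\Gamma\not\preceq C_s$ for $\ell=13$ \cite{Kenku}, and $\Gamma\not\preceq S$ for $\ell=11$ \cite{Ligozat}.
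\item[(Q4)] For $\ell=7$, the modular curve of $N_{ns}$ is $\PP^1_\QQ$ with the $j$-map of Table~3 (\cite[(4.35)]{Elkies}, where the numerator has a misprint noted in \cite{Z}). For $\ell=11$, it is $Y$ with a CM point added at infinity, and its $j$-map is $J_Y$ \cite{Halberstadt}. The three $j$-invariants of Theorem~\ref{T:large}(iv) have $\bbar\Gamma\cong\Sym_4$ \cite{BC}.
\item[(Q5)] No elliptic curve over $\QQ$ has a rational point of order $13$ \cite{MT}.
\item[(Q6)] An elliptic curve over $\QQ$ with good reduction away from $7$ has exactly two rational points. Indeed, its conductor divides $49$, so it is one of the four curves of class 49A in \cite{Cremona}; the tables are complete by \cite{BCDT}.
\end{itemize}
The results (Q2)--(Q4) are also quoted in \cite{Z}. The facts (Q5) and (Q6) replace some rank computations made there. Several quoted results were first obtained with a computer, but no argument below needs one.

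\subsection{Overview}

Sections \ref{S:groups} and \ref{S:modular} contain the group theory and the local facts. In \S\ref{S:borel}, we compute the isogeny character of one family over $X_0(\ell)$. This replaces the construction and identification of modular functions for the groups $B(m,a)$ in \cite[\S4]{Z}, and the search for twists in \cite[\S\S5--6]{Z}. The six genus $2$ curves of level $13$ that are treated there by machine are replaced by (Q5) and two congruences. In \S\ref{S:cartan}, we prove Theorems \ref{T:two} and \ref{T:cartan}. In \S\ref{S:large}, the valuation of a torsion point and, for $\ell=37$, a comparison of heights give Theorem~\ref{T:large}. This avoids division polynomials, the model of $X_{ns}(11)$, and Caruso's theorem on tame inertia.

The statements and the explicit formulas are Zywina's or are classical. The substitutions of \S\ref{S:cartan}, the model of $X_{C_s}$ for $\ell=7$, and the twisting by $\sqrt{\ell^*}$ come from \cite[\S4]{Z}; see also \cite[\S3]{BC} and \cite{Sutherland}. The factorization of the isogeny character and the test by traces of Frobenius go back to Mazur \cite{Mazur}. The closest work to \S\ref{S:borel} that we know is \cite[\S3]{GRSS}, where the twists of $X_1(7)$ are found by explicit calculation. Twists of $X_1(13)$ are tested locally in \cite{FNS}, and twist families in general are studied in \cite{DHNS}. Lemma~\ref{L:inertia} is a form of the calculations of Serre \cite[\S1]{Serre} and Kraus \cite{Kraus}. For the non-split Cartan case, see also \cite[Appendix~B]{LL} and \cite{FL}; the latter excludes the index $3$ subgroup by much deeper methods. The link between heights and \'etale isogenies is familiar from \cite{Stevens}.

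\section{Subgroups}\label{S:groups}

Let $\ell$ be odd. The determinant is surjective on $\Gamma$, and complex conjugation gives an element of $\Gamma$ with eigenvalues $1$ and $-1$.

Suppose that $\Gamma\subseteq B$, and let $\chi$ be the character giving the upper left entry. By definition,
\begin{equation}\label{E:crit}
\Gamma\subseteq B(m,a)\iff(\chi\omega^{-a})^{(\ell-1)/m}=1.
\end{equation}
By the Kronecker--Weber theorem, we can write $\chi=\omega^a\psi$ with $\psi$ unramified at $\ell$.

\begin{lemma}\label{L:red}
If $\psi$ has order $(\ell-1)/m$, then $\Gamma$ and $B(m,a)$ have the same diagonal entries. Either $\Gamma=B(m,a)$ or $\Gamma\sim C(m,a)$.
\end{lemma}
\begin{proof}
On inertia at $\ell$, the character $\omega$ is surjective and $\psi$ is trivial. So $(\omega,\psi)$ has image $\FF_\ell^\times\times(\FF_\ell^\times)^m$, which is the first claim. If $\ell$ divides $|\Gamma|$, then $\Gamma$ contains $\mat1101$. Otherwise $\Gamma$ is diagonalizable.
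\end{proof}

We count the Klein four group as dihedral.

\begin{lemma}\label{L:irred}
Suppose that $\Gamma\ne\GL_2(\FF_\ell)$ is irreducible.
\begin{enumerate}
\item The order of $\Gamma$ is prime to $\ell$. Either $\bbar\Gamma$ is dihedral and $\Gamma$ normalizes a Cartan subgroup, or $\bbar\Gamma\cong\Sym_4$ and $2$ is not a square modulo $\ell$.
\item The group $\pm\Gamma$ contains the scalars. So does $\Gamma$ if $\bbar\Gamma$ contains a Klein four group.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\Gamma\not\supseteq\SL_2(\FF_\ell)$, Dickson's classification \cite[\S2]{Serre} shows that $\ell\nmid|\Gamma|$ and that $\bbar\Gamma$ is cyclic, dihedral, $\Alt_4$, $\Sym_4$ or $\Alt_5$. In the dihedral case, $\Gamma$ normalizes a Cartan subgroup. If $\bbar\Gamma$ were cyclic, then $\Gamma$ would be abelian and would preserve the eigenlines of complex conjugation. The subgroup $\bbar\Gamma\cap\PSL_2(\FF_\ell)$ has index $2$, which excludes $\Alt_4$ and $\Alt_5$. In the $\Sym_4$ case, it also shows that an element $g$ of projective order $4$ has non-square determinant, and we have $\tr(g)^2=2\det g$.

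Let $Z$ be the group of scalars in $\Gamma$. The determinant maps $\bbar\Gamma$ onto $\FF_\ell^\times/Z^2$, and the abelianization of $\bbar\Gamma$ has exponent $2$. So $Z^2$ contains all the squares, that is, $\pm Z=\FF_\ell^\times$. Lifts of two generators of a Klein four group have trace $0$ and are not proportional, so they do not commute. Their commutator is a scalar of determinant $1$, and hence is $-I$.
\end{proof}

\begin{lemma}\label{L:list}
Suppose that $\Gamma\ne\GL_2(\FF_\ell)$ is irreducible. If $\ell=3$, then $\Gamma\sim N_s$ or $N_{ns}$. If $\ell=5$, then $\Gamma\sim N_s'$, $N_s$, $N_{ns}$ or $S$. If $\ell=7$, then $\Gamma\sim N_s$, $\Gamma\sim N_{ns}$, $\pm\Gamma\sim N_s'$ or $\Gamma\preceq N_{ns}'$.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:irred}(ii), it suffices to find $\bbar\Gamma$. In $\PGL_2(\FF_3)\cong\Sym_4$, the non-cyclic $2$-subgroups not inside $\Alt_4$ are the conjugates of $\bbar N_s$ and $\bbar N_{ns}$.

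In $\PGL_2(\FF_5)\cong\Sym_5$, the subgroups allowed by Lemma~\ref{L:irred} and not inside $\Alt_5$ are, up to conjugacy,
\[
\Sym_2\times\Sym_2=\bbar{N_s'},\quad\text{the Sylow $2$-subgroup }\bbar N_s,\quad\Sym_3\times\Sym_2=\bbar N_{ns},\quad\Sym_4=\bbar S,\quad\Sym_3.
\]
Since $-1$ is a square modulo $5$, complex conjugation is an even involution. This excludes $\Sym_3$.

Let $\ell=7$, so that $\bbar\Gamma$ is dihedral. For each Cartan normalizer $N$, the index $2$ subgroups of $\bbar N$ are $\bbar C$, $\bbar N\cap\PSL_2(\FF_7)$ and $\bbar{N'}$. Only the last can contain a non-cyclic group that is not inside $\PSL_2(\FF_7)$. If $3$ divides $|\bbar\Gamma|$, then $\bbar\Gamma$ has index at most $2$ in a conjugate of $\bbar N_s$, which has order $12$. Otherwise it is conjugate to a subgroup of $\bbar N_{ns}$, which is a Sylow $2$-subgroup of $\PGL_2(\FF_7)$.
\end{proof}

\section{Modular curves and inertia}\label{S:modular}

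\subsection{Modular curves}

We recall some facts from \cite{DR}. A subgroup $G\subseteq\GL_2(\FF_\ell)$ with $-I\in G$ and surjective determinant has a modular curve $X_G/\QQ$, with good reduction away from $\ell$. Its map to the $j$-line has degree $[\GL_2(\FF_\ell):G]$, and the intermediate covers correspond to the groups containing $G$. For an elliptic curve $E_0$ over a field $K\supseteq\QQ$, the geometric points above $j_{E_0}$ form the Galois set
\begin{equation}\label{E:fiber}
\Aut(E_{0,\bbar K})\backslash\Isom(\FF_\ell^2,E_0[\ell])/G.
\end{equation}
When $j_{E_0}\ne0,1728$, this set has a $K$-point exactly when the mod $\ell$ image of $E_0$ is $\preceq G$.

Say that $f\in\QQ(t)$ \emph{parametrizes} $G$ if it is the $j$-map of $X_G$ under some isomorphism $X_G\cong\PP^1_\QQ$. The facts above have three immediate consequences.
\begin{itemize}
\item[(M1)] Suppose that an elliptic curve over $\QQ(t)$ has mod $\ell$ image in $G$, and that its $j$-invariant $f$ satisfies $0<\deg f\le[\GL_2(\FF_\ell):G]$. Then $f$ parametrizes $G$.
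\item[(M2)] If $f\circ g$ parametrizes $G$, then $f$ parametrizes a group that contains $G$ with index $\deg g$.
\item[(M3)] If $N$ is the normalizer of a Cartan subgroup $C$ and $\QQ(X_C)=\QQ(X_N)(\sqrt r)$, then $\QQ(X_{N'})=\QQ(X_N)(\sqrt{\ell^*r})$.
\end{itemize}

\subsection{Inertia}

Let $\ell$ be odd. Consider an elliptic curve over a completion of $\QQ$ or $\QQ(t)$, with valuation $v$ and residue characteristic $p\ge0$. Places of $\QQ(t)$ are always trivial on $\QQ$. The following facts are standard; see \cite[\S5.6]{Serre} and \cite[Chapter~V]{ATAEC}.
\begin{itemize}
\item[(I1)] Suppose that $v(j)\ge0$ and $p\ne\ell$. Inertia acts on the $\ell$-torsion through a subgroup of $\SL_2(\FF_\ell)$ of exponent dividing $12$, which is trivial exactly when the reduction is good. If $p\ne2,3$, this subgroup is cyclic of order $e=12/\gcd(12,v(\Delta))$. If $\ell\ge5$, it acts faithfully on any line that it preserves.
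\item[(I2)] Suppose that $v(j)<0$. The curve is the twist by $-c_6$ of a Tate curve whose parameter $q$ satisfies $v(qj-1)>0$. The $\ell$-torsion of the Tate curve is the extension of $\ZZ/\ell\ZZ$ by $\mu_\ell$ with Kummer class $q$.
\end{itemize}
Since $j=c_4^3/\Delta$ and $j-1728=c_6^2/\Delta$, we have
\begin{equation}\label{E:val}
v(\Delta)\equiv-v(j)\pmod3,\qquad v(\Delta)\equiv v(j-1728)\pmod2.
\end{equation}

If a character $\theta$ of $\Gal_{\QQ(t)}$ is unramified at $x\in\PP^1(\QQ)$, it specializes to a character $\theta_x$ of $\Gal_\QQ$.

\begin{lemma}\label{L:rigid}
A finite order character $\theta$ of $\Gal_{\QQ(t)}$ is trivial if it is unramified everywhere and $\theta_x=1$ for some $x\in\PP^1(\QQ)$.
\end{lemma}
\begin{proof}
Since $\PP^1_{\Qbar}$ is simply connected, $\theta$ factors through $\Gal_\QQ$, where it agrees with $\theta_x$.
\end{proof}

\section{The isogeny character}\label{S:borel}

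In this section we prove Theorem~\ref{T:borel}. For $\ell\in\{3,5,7,13\}$, consider the curve
\[
\calE:\ y^2=x^3-27A^3DP\,x+54A^4D^2Q
\]
over $\QQ(h)$. It has
\[
j=J(h),\qquad-c_6\doteq Q,\qquad\Delta=6^{12}A^8D^3h.
\]
Let $\chi$ be the character of the stable line attached to $h$. The curve $E$ of the theorem is the twist by $-c_6(E)Q(h)$ of a smooth fiber of $\calE$.

The cusp $h=0$ is a simple pole of $J$, and there our line is the line $\mu_\ell$ of (I2). At the cusp $h=\infty$, which has width $\ell$, it is a complement of $\mu_\ell$. So on the decomposition groups we have
\begin{equation}\label{E:cusps}
\chi=\eps_{-c_6}\,\omega\quad\text{where }h=0,\qquad\qquad\chi=\eps_{-c_6}\quad\text{where }h=\infty.
\end{equation}
This remains true after a base change $h=f(t)$ and a quadratic twist. Note that $Q$ is monic of even degree with $Q(0)\ne0$, and that $Q(0)=-1$ for $\ell\in\{5,13\}$.

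\subsection{Proof of (iii)}\label{SS:iii}

Here $D=1$. Let $\theta=\chi^{(\ell-1)/2}$. Away from the cusps, inertia has order $1$ or $3$ by (I1), so $\theta$ is unramified. It is unramified at the cusps by (\ref{E:cusps}), since $Q$ has even valuation there. Moreover, $\theta_\infty=1$ since $Q$ is a square in $\QQ((1/h))$. Lemma~\ref{L:rigid} gives $\theta=1$.

As $(\ell-1)/2$ is odd, the character $\chi_E$ of $E$ therefore satisfies $\chi_E^{(\ell-1)/2}=\eps_d$ with $d=-c_6(E)Q(h)$. Now apply (\ref{E:crit}).

\subsection{Proof of (iv)}\label{SS:iv}

Substitute $h=f_{2,a}(t)$ and twist $\calE$ by $(-1)^a(t^2+1)$. The new curve has $-c_6\doteq(-1)^a(t^2+1)Q(h)$. Let $\chi'$ be its character and put $\theta=(\chi'\omega^{-a})^{(\ell-1)/4}$. We have
\[
D(F)=(t+1/t)^2,\qquad D(n/F)=nD(F)/F^2.
\]
So at a place where $h\ne0,\infty$, we have $v(\Delta)=12v(t^2+1)+8v(A)$. Inertia has order $1$ or $3$ there, and $\theta$ is unramified. At a place where $h$ is $0$ or $\infty$, the valuation of $c_6$ is even, so $\theta$ is unramified by (\ref{E:cusps}). At $t=\infty$, we have $h=\infty$ if $a=0$ and $h=0$ if $a=1$. In both cases $-c_6$ is a local square, so (\ref{E:cusps}) gives $\theta_\infty=1$. Hence $\theta=1$.

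The curve $E$ is the twist of a fiber of the new curve by $d=(-1)^{a+1}c_6(E)(t^2+1)Q(h)$. As $(\ell-1)/4$ is odd, we obtain $(\chi_E\omega^{-a-2k})^{(\ell-1)/4}=\eps_d\,\eps_\ell^k$. Now apply (\ref{E:crit}).

\subsection{Proof of (ii)}

Put $\kappa=\chi^{(\ell-1)/m}$ and $\nu=\omega^{(\ell-1)/m}$. The exponent is even, so $\kappa$ is not affected by twisting. By (I1) and (\ref{E:cusps}), it is ramified exactly at the two zeros $\alpha,\alpha'$ of $R$, and
\[
\kappa_\infty=1,\qquad\kappa_0=\nu.
\]
Over $\Qbar$, the only cyclic cover of degree $m$ with these branch points is given by an $m$-th root of $z=(h-\alpha)/(h-\alpha')$. The involution $\iota(h)=-b-h$ fixes $\infty$ and inverts $z$. So $\kappa\cdot\iota^*\kappa=1$ by Lemma~\ref{L:rigid}, and hence $\kappa_{-b}=\nu^{-1}$.

Let $W_a$ be the cover of the $h$-line cut out by $\kappa\nu^{-a}$. By (\ref{E:crit}), we have $\Gamma\subseteq B(m,a)$ exactly when $h$ lifts to $W_a(\QQ)$. We have just seen that $W_0$, $W_1$ and, for $m=3$, $W_2$ split completely over $\infty$, $0$ and $-b$, respectively. By Lemma~\ref{L:rigid}, at most one cyclic extension of $\QQ(h)$ of degree $m$ is branched exactly at $\alpha,\alpha'$ and splits completely over a given rational point.

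It remains to see that $f_{m,a}$ has the same properties as $W_a$. The cover $F$ is cyclic, with group generated by $t\mapsto-1/t$ if $m=2$ and by $t\mapsto1/(1-t)$ if $m=3$. Its branch points are $\alpha$ and $\alpha'$, because $R(F)$ equals $(t+1/t)^2$ or $(t^2-t+1)^3/(t^2-t)^2$, respectively. Its poles are rational. The maps $h\mapsto n/h$ and $h\mapsto-b-n/h$ preserve $\{\alpha,\alpha'\}$ and send $\infty$ to $0$ and $-b$. So $W_a$ is the cover $f_{m,a}$. The point $t=\infty$ is not needed, since it lies in the same fiber as $t=0$.

\subsection{Proof of (i)}

The first assertion follows from Lemma~\ref{L:red}, since $\Gamma\not\preceq C_s$ for $\ell=13$ by (Q3), and for $\ell=7$ by \S\ref{SS:seven} below.

Let $\ell=13$ and suppose that $m>4$. Then $6\mid m$, so $\psi^2=1$, and after a twist the character of $E$ is $\omega^a$. Twisting by $13$ adds $6$ to $a$, and passing to the isogenous curve replaces $a$ by $1-a$. We may thus assume that $a\in\{0,2,3\}$. The value $a=0$ is excluded by (Q5).

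Inertia at a prime $p\ne13$ acts unipotently on $E[13]$, so $E$ has good or multiplicative reduction at $p$ by (I1) and (I2). By Hasse's bound or by (I2), the trace $p^a+p^{1-a}$ of Frobenius is congruent modulo $13$ to an integer of absolute value at most $p+1$. But for $(a,p)=(2,3)$ and $(3,2)$ we have
\[
3^2+3^{-1}\equiv5\qquad\text{and}\qquad2^3+2^{-2}\equiv5\pmod{13}.
\]
This contradiction completes the proof of Theorem~\ref{T:borel}.

\section{Proof of Theorems \ref{T:two} and \ref{T:cartan}}\label{S:cartan}

We will show that each non-constant function $J_G$ of Table~3 parametrizes $G$. Its value at $t=\infty$ is $\infty$ or one of the CM invariants $0$ and $8000$, so only $t\in\QQ$ matters. By Lemma~\ref{L:list}, all that then remains of Theorem~\ref{T:cartan} is to treat $N_s'$ and $N_{ns}'$ for $\ell=7$.

\subsection{$\ell=2$}

The group $\Gamma$ depends only on $j_E$. It is trivial exactly when $E$ is a twist of some curve $y^2=x(x-1)(x+t)$, which gives the first function. Its order divides $2$ exactly when $E$ has a model $y^2=x^3+ax^2+bx$. This gives the second function with $t=a^2/b-4$. Every $t\ne0,-4$ arises from $a=b=t+4$, and $t=-4$ gives $j=1728$. Finally, $|\Gamma|$ divides $3$ exactly when $\Delta\doteq j_E-1728$ is a square.

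\subsection{$\ell=3$}

By \S\ref{SS:iii}, the $3$-torsion of the twist of $\calE$ by $-3$ is an extension of $\ZZ/3\ZZ$ by $\mu_3$. It has a Kummer class $\xi\in\QQ(h)^\times$ modulo cubes. The extension is unramified away from $h=0,-27,\infty$. It is ramified at $0$, where $v(q)=1$, and it splits at $\infty$. So $\xi=(1+27/h)^{\pm1}$, and the extension splits after the substitution $1+27/h=(t+1)^3$. By (M1), the function $J_{C_s}$, of degree $12$, parametrizes $C_s$. With $u=t+3+3/t$, we have
\[
J_{C_s}(t)=\Big(\frac{3(t+1)(t+3)(t^2+3)}{t(t^2+3t+3)}\Big)^3=\Big(\frac{3(u+1)(u-3)}{u}\Big)^3.
\]
By (M2), the functions $J_{N_s}$ and $J_{N_{ns}}$ parametrize groups containing $C_s$ with index $2$ and $4$. The first is the normalizer $N_s$. The second is a Sylow $2$-subgroup, and so is conjugate to $N_{ns}$.

\subsection{$\ell=5$}

The curve of \S\ref{SS:iv} with $a=1$ has character $\omega$, so its $5$-torsion has a Kummer class $\xi\in\QQ(t)^\times$ modulo fifth powers. The extension is unramified where $h\ne0,\infty$, and it splits where $h=\infty$. So it can ramify only at $t=0$ and $t=\infty$. At $t=\infty$, we have a Tate curve with $q=t^{-1}+\cdots$. Hence $\xi$ is a power of $t$, and the extension splits when $t$ is replaced by $t^5$. By (M1), the function $J_{C(2,1)}$, of degree $60$, parametrizes $C(2,1)$.

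Put $g(t)=t^5+5t^4+15t^3+25t^2+25t$, so that $g(t-1-1/t)=t^5-t^{-5}-11$. By (M2), the function $J_{C_s}=(g^2+250g+3125)^3/g^5$ parametrizes a group containing $C(2,1)$ with index $2$. This group must be the normalizer $C_s$ of $C(2,1)$. With $u=t+5/t$ and $r=(u+5)(u^2-5)/(u^2+5u+5)$, we have
\begin{gather*}
g=t^3(u^2+5u+5),\qquad g^2+250g+3125=t^5(u+5)(u^2-5)(u^2+5u+10),\\
r^2+5r+40=(u^2+5u+10)^3/(u^2+5u+5)^2.
\end{gather*}
Hence $J_{C_s}(t)=J_{N_s}(u)=J_S(r)$. By (M2), the last two functions parametrize the inverse images of subgroups of $\Sym_5$ of order $8$ and $24$, namely $N_s$ and $S$.

By (M3), the function field of $X_{N_s'}$ is $\QQ(u,\sqrt{5(u^2-20)})$. With a new variable $t$, put
\begin{gather*}
p_1=t^2+5t+5,\qquad p_2=t^2+5t+10,\qquad p_3=2t^2+5t+5,\\
p_4=4t^4+30t^3+95t^2+150t+100,\qquad p_5=g(t)/t,\qquad w=2t^3+5p_3.
\end{gather*}
The degree $2$ substitution $u=-5+5t/p_1$ turns $5(u^2-20)$ into $(5(t^2-5)/p_1)^2$. So $J_{N_s'}$ parametrizes $N_s'$. For this $u$ and for $x=t^3/w-1$, we have
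\begin{align*}
u+5&=\frac{5t}{p_1},&u^2-5&=\frac{5p_4}{p_1^2},&u^2+5u+10&=\frac{5p_2p_3}{p_1^2},&u^2+5u+5&=\frac{5p_5}{p_1^2},\\
x+1&=\frac{t^3}{w},&2x+1&=-\frac{5p_3}{w},&2x^2-3x+3&=\frac{5p_2p_4}{w^2},&x^2+x-1&=-\frac{5p_1p_5}{w^2}.
\end{align*}
So $J_{N_s'}(t)$ and $J_{N_{ns}}(x)$ both equal $5^4(tp_2p_3p_4)^3/(p_1p_5)^5$. By (M2), the function $J_{N_{ns}}$ parametrizes the inverse image of a subgroup of $\Sym_5$ of order $12$ that is not inside $\Alt_5$. This group is conjugate to $N_{ns}$.

\subsection{$\ell=7$}\label{SS:seven}

The group $N_{ns}$ is covered by (Q4). For $N_s$, put
\[
u=t^2-5t+1,\qquad c=t^3-4t^2+3t+1,\qquad\gamma(X)=t+1-(t-1)X,
\]
and let $w,w'$ be the roots of $X^2+uX+7$. Reducing modulo this quadratic gives
\begin{gather*}
w^2+13c+c^2w'^2=t\,\gamma(w')^3,\qquad w^4+5cw^2+c^2=(t+1)u(u+7)\,\gamma(w),\\
\gamma(w)\gamma(w')=t^4-5t^3+8t^2-7t+7.
\end{gather*}
For $h=w^2/c$, the first two left sides are $cA(h)/h$ and $c^2P(h)$. Thus $J(w^2/c)=J_{N_s}(t)$, and by symmetry $J(w'^2/c)=J_{N_s}(t)$. So Galois permutes a pair of distinct lines in the $7$-torsion of a curve over $\QQ(t)$ with this $j$-invariant. Since $N_s$ has index $28$, (M1) shows that $J_{N_s}$ parametrizes $N_s$. Adjoining $w$ and using (M3), we get the genus $1$ models
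\[
X_{C_s}:\ y^2=u^2-28,\qquad\qquad X_{N_s'}:\ -7y^2=u^2-28.
\]

By (Q6), \emph{a modular curve of level $7$ and genus $1$ has at most two rational points}. It therefore suffices to find two on each curve. On $X_{C_s}$, they are the cusps with $t=\infty$, so $\Gamma\not\preceq C_s$. On $X_{N_s'}$, they are $(t,y)=(5/2,\pm1/4)$, and $J_{N_s}(5/2)=3^3\cdot5\cdot7^5/2^7$. For the last curve, no equation is needed.

\begin{lemma}
Every rational point of $X_{N_{ns}'}$ lies above $j=0$. In particular, $\Gamma\not\preceq N_{ns}'$.
\end{lemma}
\begin{proof}
The group $\bbar{N_{ns}'}\cap\PSL_2(\FF_7)$ is cyclic of order $4$. Elements of order $3$ or $7$ act freely on its $42$ cosets in $\PSL_2(\FF_7)$. An involution has centralizer of order $8$, and so fixes $8/4=2$ cosets. There are thus $14$, $6$ and $22$ points above $j=0$, $\infty$ and $1728$. Since $14+6+22=42$, the genus is $1$.

Let $E_0$ be the curve $y^2=x^3+1$. In a suitable basis, an automorphism $\zeta$ of order $3$ acts on $E_0[7]$ as $\mat2004$. Galois normalizes $\langle\zeta\rangle$, so it acts through $N_s=\langle\zeta\rangle M$, where $M$ is the inverse image of a Sylow $2$-subgroup of $\bbar N_s$. The group $\bbar M$ is a Klein four group not inside $\PSL_2(\FF_7)$. By the proof of Lemma~\ref{L:list}, $M$ lies in a conjugate $G$ of $N_{ns}'$. The class of our basis in (\ref{E:fiber}) is then fixed by Galois, so it is a rational point above $j=0$.

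Ramification indices above $j=0$ divide $3$, so the double cover $X_{N_{ns}'}\to X_{N_{ns}}$ is unramified at this point. The other point of its fiber is a second rational point above $j=0$.
\end{proof}

Finally, suppose that $\pm\Gamma=N_s'=\{\pm I\}\times H$. Write $\rho_{E,7}=\eps_d\,\rho_0$, where $\rho_0$ has image $H$. Then $\Gamma=N_s'$ unless $\eps_d$ factors through $\rho_0$. Since $H$ has a unique subgroup of index $2$, this happens exactly when $d\doteq1$ or $-7$. In both cases $\Gamma\sim H$, because $\mat100{-1}$ conjugates $\rho_0$ to $\eps_{-7}\rho_0$.

It remains to check that $E_7$, which has $j$-invariant $3^3\cdot5\cdot7^5/2^7$, has $d\doteq1$ or $-7$. It has $\Delta=2^{19}5^87^4$ and $-c_6\doteq-159\equiv1\pmod4$. So inertia at $5$ has order $3$ by (I1), and inertia at $2$ is unipotent by (I2). Hence $\eps_d$ is unramified away from $7$, as required.

\section{Proof of Theorem \ref{T:large}}\label{S:large}

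\subsection{Inertia at $\ell$}

Let $\ell\ge11$ and let $I_\ell$ be an inertia group at $\ell$. Normalize the valuation by $v(\ell)=1$, and put $\delta=v(\Delta)$ for a short Weierstrass model of $E$.

\begin{lemma}\label{L:inertia}
If $E$ does not have potentially supersingular reduction at $\ell$, then some element of $\Gamma$ has eigenvalues in $\FF_\ell$ whose ratio has order at least $(\ell-1)/3$. If it does, then the following hold.
\begin{enumerate}
\item If $I_\ell$ acts on a line of $E[\ell]$ by $\omega^a$, then $(\ell-1)\delta/12\notin\ZZ$ and $a\equiv-\lfloor(\ell-1)\delta/12\rfloor\pmod{\ell-1}$.
\item If $\ell\nmid|\Gamma|$, then $\rho_{E,\ell}(I_\ell)$ is cyclic of order divisible by $(\ell^2-1)/3$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $v(j_E)\ge0$, then $j_E$ or $j_E-1728$ is a unit, so $e=12/\gcd(12,\delta)$ divides $4$ or $6$ by (\ref{E:val}). Choose $u\in L=\QQ_\ell^{\rm un}(\ell^{1/e})$ with $v(u)=\delta/12$. The coordinates $(x/u^2,y/u^3)$ give a model with good reduction over $L$.

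In the potentially ordinary and potentially multiplicative cases, $I_\ell$ thus acts triangularly with characters $\omega\theta^{-1}$ and $\theta$, where the order of $\theta$ divides $e$ or $2$; see \cite[\S\S1.11--1.12]{Serre}. So $\theta^2$ has order at most $3$, and $\omega\theta^{-2}$ has order at least $(\ell-1)/3$.

In the potentially supersingular case, $E[\ell]$ lies in the formal group of the good model. Its parameter is $Z=uz$, where $z=-x/y$. The Newton polygon of multiplication by $\ell$ runs from $(1,1)$ to $(\ell^2,0)$. The points with $v(Z)\ge r$ form a subgroup for each $r$, so the only possible vertex in between is $(\ell,\mu)$, with $0<\mu<1$ and $e\mu\in\ZZ$. On the non-zero points of $E[\ell]$, therefore,
\begin{equation}\label{E:newton}
\text{either }\ v(Z)=\frac1{\ell^2-1}\ \text{ always,}\qquad\text{or }v(Z)\text{ takes the two values }\ \frac{1-\mu}{\ell-1},\ \frac{\mu}{\ell(\ell-1)}.
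\end{equation}

(i) Evaluate $z$ at a generator of the line. We get an element of $\QQ_\ell^{\rm un}(\zeta_\ell)$, which is a unit times $(\zeta_\ell-1)^k$ for the integer $k=(\ell-1)v(z)$. So $\sigma(z)/z$ reduces to $\omega(\sigma)^k$ for $\sigma\in I_\ell$. It also reduces to $\omega(\sigma)^a$, since multiplication by an integer $i$ in the formal group is $iZ+O(Z^2)$. Thus
\[
a\equiv k=(\ell-1)v(Z)-(\ell-1)\delta/12\pmod{\ell-1},
\]
and $0<(\ell-1)v(Z)<1$ by (\ref{E:newton}).

(ii) The group $\rho_{E,\ell}(I_\ell)$ is tame, hence cyclic. Its order is a multiple of the denominator of $v(z)=v(Z)-\delta/12$ at each non-zero point of $E[\ell]$. In the second case of (\ref{E:newton}), one of these denominators is divisible by $\ell$, because $0<e\mu<\ell$. So we are in the first case, and $v(z)=(1-\delta s)/(12s)$ with $s=(\ell^2-1)/12$. Since $s$ is even, $1-\delta s$ is prime to $4s$. The denominator is thus a multiple of $4s=(\ell^2-1)/3$.
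\end{proof}

\subsection{Irreducible images}

We prove (ii). By Lemma~\ref{L:irred} and (Q3), we may assume that $\Gamma\subseteq N_{ns}$, or that $\ell\ge17$ and $\Gamma\subseteq S$. Elements of $S$ have projective order at most $4$. Elements of $N_{ns}$ have projective order at most $2$ if they lie outside $C_{ns}$ or have eigenvalues in $\FF_\ell$. So by Lemma~\ref{L:inertia}, the reduction is potentially supersingular, and $\Gamma$ has an element $g$ of order divisible by $(\ell^2-1)/3$.

The projective order of $g$ is at least $(\ell+1)/3$. This excludes $S$ and forces $g\in C_{ns}$. Hence $\Gamma$ contains the group $C_{ns}^3$ of cubes. Also $\Gamma\not\subseteq C_{ns}$, since $\bbar\Gamma$ is not cyclic.

Suppose that $\Gamma\ne N_{ns}$, so that $\Gamma\cap C_{ns}=C_{ns}^3$. This group contains $-I$, and hence all the scalars by Lemma~\ref{L:irred}(ii). Therefore $3\mid\ell+1$ and $N_{ns}/C_{ns}^3\cong\Sym_3$. The group $\Gamma$ is the inverse image of one of the three conjugate subgroups of order $2$. If $\ell=11$, then $\bbar\Gamma$ has order $8$ and is a Sylow $2$-subgroup of $\PGL_2(\FF_{11})$. This gives $\Gamma\preceq S$, contrary to (Q3).

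Part (iii) follows from (ii) and (Q4), since a reducible subgroup of $N_{ns}$ is diagonalizable and is excluded by (Q3). Part (iv) follows from (Q4) and Lemma~\ref{L:irred}(ii).

\subsection{Reducible images}

We prove (i). By (Q2), (Q3) and Lemma~\ref{L:red}, we need only find $a$ and the order of $\psi$ for each $j$-invariant of Table~4. By (I1) and (I2), the character $\psi^{12}$ is unramified at every prime, so $\psi^{12}=1$. For $\ell=11$ and $17$, we have $j_E\equiv0\pmod\ell$ and $\ell\equiv2\pmod3$, so the reduction at $\ell$ is potentially supersingular.

\subsubsection{$\ell=11$}
The curves $E_{11,2}$ and $E_{11,4}$ have good reduction away from $11$, so $\psi=1$. They have $\delta=10$ and $8$, so Lemma~\ref{L:inertia}(i) gives $a=2$ and $4$. Twisting by $-11$ adds $5$ to $a$. Any other non-trivial twist has $\psi$ of order $2$ and the same $a$ modulo $5$.

\subsubsection{$\ell=17$}
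The two values of $j_E-1728$ are $-5\cdot14891^2/2^{17}$ and $-5\cdot7717^2/2$. By (\ref{E:val}) and (I1) at the prime $5$, the order of $\psi$ is divisible by $4$. It also divides $\gcd(12,16)$, so $m=4$. At the prime $17$, (\ref{E:val}) gives $\delta\equiv2$ and $4\pmod6$, respectively. Lemma~\ref{L:inertia}(i) then gives $a\equiv2$ and $3\pmod4$.

\subsubsection{$\ell=37$}
Let $j_E=-7\cdot11^3$, so that $j_E-1728=-5\cdot47^2$. By (\ref{E:val}) and (I1) at the primes $5$ and $7$, the character $\psi$ has order $12$, so $m=3$. Twisting does not change $a$ modulo $3$, and $6\mid\delta$, so we may assume that $E$ has good reduction at $37$. The reduction is ordinary by Lemma~\ref{L:inertia}(i). The kernel of the isogeny $E\to E'$ is therefore either \'etale at $37$, with $a=0$, or multiplicative, with $a=1$. The curve $E'$ has the pair $(3,1-a)$.

By Faltings' isogeny formula \cite[Lemma~5]{Faltings}, the stable height of $E'$ is that of $E$ plus $\frac12\log37$ if $a=0$, and minus $\frac12\log37$ if $a=1$. In particular $j_{E'}\ne j_E$, so $j_{E'}=-7\cdot137^3\cdot2083^3$ by (Q2). It remains to see that $E'$ has the larger height.

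A curve with integral invariant $j(\tau)$ has stable height $-\frac1{12}\log(|\Delta(\tau)|(\operatorname{Im}\tau)^6)$, up to an absolute constant \cite[Proposition~1.1]{Heights}. On the ray $\tau=\frac12+iy$ with $y\ge\sqrt7/2$, the function $j$ decreases from $-3375$ to $-\infty$. On this ray, $q=-e^{-2\pi y}$ and $E_2(\tau)=1-24q-72q^2-\cdots>1$. Hence
\[
\frac{d}{dy}\log\big(|\Delta(\tau)|y^6\big)=\frac6y-2\pi E_2(\tau)<0.
\]
The height thus increases as $j$ decreases. Since $j_{E'}<j_E<-3375$, we conclude that $a=0$. This completes the proof of Theorem~\ref{T:large}.

\end{document}
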